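\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\x}{\bm{x}}
\newcommand{\PN}{P^{\otimes N}}

\title{\bf A Short Proof of the Finite Size Correction and the Likelihood Ratio Fluctuations in the Spiked Wigner Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El Alaoui, Krzakala and Jordan proved two theorems on the rank-one spiked Wigner model with a bounded i.i.d.\ prior. The first gives the Kullback--Leibler divergence between the planted and null models up to an error $\bigo(N^{-1/2})$. The second says that the log-likelihood ratio is asymptotically Gaussian below the reconstruction threshold. We give a short, self-contained proof of both, with the same hypotheses and the same error term. We work under the null model and weight averages by a power of the likelihood ratio, so that one differentiation formula serves the whole argument. Fractional powers give a Chernoff bound on the overlap, with no use of concentration of measure. A single cavity equation then yields both theorems. We also restore a term that is missing from the original formula above the threshold.
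\end{abstract}

\section{Introduction}

A spiked random matrix consists of a low-rank signal hidden in noise. Such matrices were proposed by \citet{johnstone} as a model for principal component analysis, and their spectrum is well understood: the signal creates an outlying eigenvalue when its strength passes a threshold \citep{bbp,peche}. What an arbitrary test can detect is decided by the likelihood ratio. For the spiked Wigner model, \citet{ekj17} computed the mean of the log-likelihood ratio to constant order, on both sides of the \emph{reconstruction threshold}. They also proved that its fluctuations are Gaussian everywhere below this threshold.

Their argument is long. The fluctuation theorem received a shorter proof in \citet{ekj20}, where characteristic functions replace moments. That proof still combines a bound on a constrained free energy, concentration of measure, and several cavity computations. Approaches through the conditional second moment \citep{banks,perry,banerjeema} or graph expansions \citep{choo} apply to other models too, but they are not known to reach the threshold for every prior. For the leading order of the mean there is a short proof by \citet{ek18}. For the constant order above the threshold, we know of no proof besides the original one. The purpose of this paper is to derive both theorems from one short argument.

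\subsection{Setup and summary of the proof}

Let $P$ be a probability measure on a bounded interval $[-B,B]$, and let $\x^*\sim\PN$. One observes
\[
Y_{ij}=\sqrt{\frac{\lambda}{N}}\,x_i^*x_j^*+W_{ij},\qquad 1\le i<j\le N,
\]
where the $W_{ij}$ are independent standard Gaussians, independent of $\x^*$. Write $\P_\lambda$ for the law of $\bm Y$. The likelihood ratio is
\[
L=\frac{\rmd\P_\lambda}{\rmd\P_0}(\bm Y)=\int\exp\Big(\sqrt{\frac{\lambda}{N}}\sum_{i<j}Y_{ij}x_ix_j-\frac{\lambda}{2N}\sum_{i<j}x_i^2x_j^2\Big)\,\rmd\PN(\x),
\]
and the free energy $F_N$ is defined by $NF_N=D_{\KL}(\P_\lambda,\P_0)=\E_{\P_0}[L\log L]$.

Both theorems concern the function $w\mapsto\E_{\P_0}L^w$. Its derivative at $w=1$ is $NF_N$. Its restriction to the line $\operatorname{Re}w=1$ is the characteristic function of $\log L$ under $\P_\lambda$. We therefore keep the exponent $w$ free and do the Gaussian calculus once (Lemma~\ref{lem:diff}). This leads to three simplifications.

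First, we localize the overlap without estimating any free energy. The Cauchy--Schwarz inequality bounds the probability of a given overlap by two moments of orders $\theta$ and $1-\theta$. Both powers are concave, so the same comparison inequality reduces both to one-dimensional integrals (Proposition~\ref{prop:chernoff}). No concentration inequality is needed, for the noise or for the spike.

Second, the error in the cavity equation carries a factor of the interpolation time $t$. Hence nothing has to be localized for small $t$. The case analysis in the original energy gap estimate, and its appendix on asymmetric priors, reduce to the positivity of a relative entropy (Lemma~\ref{lem:gap}).

Third, one cavity equation (Proposition~\ref{prop:cavity}) gives the fourth moment of the overlap, its limiting variance, and its asymptotic decoupling from $\log L$. There is no preliminary bound on the second moment, and no separate cavity computation for the fluctuations.

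Several ingredients are borrowed. The interpolation path goes back to \citet{guerra}, the restriction to a fixed overlap to \citet{fp}, and the cavity interpolation to \citet{talagrand11}. Their adaptation to this model is due to \citet{ekj17}; this includes the choice of the parameter $|m|$ in Section~\ref{sec:main-estimate} and the matrix $\bm A$ in Section~\ref{sec:cavity}. The differential equation for the characteristic function, and the passage to the null model by Le Cam's third lemma, are taken from \citet{ekj20}. The comparison inequality is a case of the convexity inequality of \citet{kahane}, and Guerra's interpolation was applied to fractional moments by \citet{talagrand07}. Everything we use from these works is proved below.

\subsection{Background}

\paragraph{The $\RS$ formula.}
Let $x^*\sim P$ and $z\sim\normal(0,1)$ be independent. For $r\ge0$, the law of $\sqrt r x^*+z$ has density
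\[
\ell_r(y)=\int e^{\sqrt r yx-rx^2/2}\,\rmd P(x)
\]
with respect to the law of $z$. Let $\psi(r)=\E\log\ell_r(\sqrt r x^*+z)$ be the divergence between these two laws. The replica-symmetric potential and formula are
\[
F(\lambda,q)=\psi(\lambda q)-\frac{\lambda q^2}{4},\qquad
\phi_{\RS}(\lambda)=\sup_{q\ge0}F(\lambda,q)=\sup_{r\ge0}\Big\{\psi(r)-\frac{r^2}{4\lambda}\Big\}.
\]
It is known that $F_N\to\phi_{\RS}(\lambda)$ \citep{barbier,lm}, but we do not use this. We write $\langle\cdot\rangle_r$ for the average over independent draws from the posterior law of $x^*$ given $\sqrt r x^*+z$.

\paragraph{The reconstruction threshold.}
The function $\phi_{\RS}$ is non-negative and non-decreasing. Set
\[
\lambda_c=\sup\{\lambda>0:\phi_{\RS}(\lambda)=0\},\qquad \sup\emptyset=0 .
\]
By the second expression for $\phi_{\RS}$, the only maximizer of $F(\lambda,\cdot)$ is $0$ when $\lambda<\lambda_c$, and $0$ is not a maximizer when $\lambda>\lambda_c$. So $\lambda_c$ is the threshold of \citet{ekj17}.

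\section{Main results}

\subsection{The finite size correction}

Throughout the paper we make the assumption of \citet[Theorem~2]{ekj17}:
\begin{itemize}
\item[(H)] Either $0<\lambda<\lambda_c$, or else $\lambda>\lambda_c$, $\phi_{\RS}$ is twice differentiable at $\lambda$, and $P$ is not symmetric about the origin.
\end{itemize}
Let $q=q^*(\lambda)$ maximize $F(\lambda,\cdot)$. Define
\[
a_0=\E\big[\langle x^2\rangle_{\lambda q}^2\big]-q^2,\qquad
a_1=\E\big[\langle x^2\rangle_{\lambda q}\langle x\rangle_{\lambda q}^2\big]-q^2,\qquad
a_2=\E\big[\langle x\rangle_{\lambda q}^4\big]-q^2,
\]
and
\[
\mu_1=\lambda(a_0-2a_1+a_2),\qquad \mu_2=\lambda(a_0-3a_1+2a_2),\qquad \mu_3=\lambda(4a_1-3a_2).
\]
The following known facts about the scalar problem are proved in the Appendix.

\begin{lemma}\label{lem:scalar}
The function $\psi$ is convex and non-decreasing, and $2\psi'(r)=\E[\langle x\rangle_r^2]$. Under \textup{(H)}, the maximizer $q$ exists and is unique, $\E[\langle x\rangle_{\lambda q}^2]=q$, and $\mu_2\le\mu_1<1$.
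\end{lemma}

\begin{theorem}\label{thm:correction}
Under \textup{(H)}, we have $N(F_N-\phi_{\RS}(\lambda))=\psi_{\RS}(\lambda)+\bigo(N^{-1/2})$, where
\begin{equation}\label{eq:psiRS}
\psi_{\RS}(\lambda)=\frac14\Big(\log(1-\mu_1)-2\log(1-\mu_2)+\frac{\mu_3}{1-\mu_1}-\lambda(a_0+q^2)\Big).
\end{equation}
\end{theorem}

\paragraph{A correction to the original formula.}
In \citet{ekj17} the last term of \eqref{eq:psiRS} is printed as $-\lambda a_0$. The two formulas agree below $\lambda_c$, where $q=0$. Above $\lambda_c$ the additional term is necessary. For example, if $P=\delta_1$, then $q=1$, $a_0=a_1=a_2=0$ and $\phi_{\RS}(\lambda)=\lambda/4$, while $NF_N=\lambda(N-1)/4$ exactly. The correction is thus $-\lambda/4$, whereas the printed formula gives $0$. The discrepancy comes from Lemma~9 of that paper, where the limit of $\E\langle x_N^2x_N^{*2}\rangle_t$ should be $a_0+q^2$.

\subsection{Fluctuations below the threshold}

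\begin{theorem}\label{thm:clt}
Let $P$ have mean zero and variance one, let $0<\lambda<\lambda_c$, and put $\mu=\frac14(-\log(1-\lambda)-\lambda)$. As $N\to\infty$, $\log L$ converges in distribution
\begin{itemize}
\item[(i)] to $\normal(\mu,2\mu)$ under $\P_\lambda$;
\item[(ii)] to $\normal(-\mu,2\mu)$ under $\P_0$.
\end{itemize}
For the Rademacher prior $P=\frac12\delta_{-1}+\frac12\delta_{1}$ one has $\lambda_c=1$.
\end{theorem}

This contains Theorem~4 of \citet{ekj17}. There, (ii) is stated for the Rademacher prior and is quoted from \citet{alr}. For general priors, (ii) appears in \citet{ekj20}.

\section{Overlap convergence under weighted averages}\label{sec:overlap}

By a \emph{kernel} we mean a finite sum $C(\x,\x')=\sum_k\varphi_k(\x)\varphi_k(\x')$, where the $\varphi_k$ are bounded Borel functions on $[-B,B]^N$. Let $\pi$ be a non-zero finite measure on this cube; we take $\pi=\PN$ unless we say otherwise. With independent standard Gaussians $g_k$, put
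\[
M(\x)=\exp\Big(\sum_k g_k\varphi_k(\x)-\frac12C(\x,\x)\Big),\qquad Z=\int M\,\rmd\pi .
\]
Let $\langle\cdot\rangle$ be the average over independent \emph{replicas} $\x^{(1)},\x^{(2)},\dots$ drawn from $M\,\rmd\pi/Z$. For $w\in\mathbb C$ and a bounded function $f$ of finitely many replicas, define
\[
\nu^w(f)=\E\big[Z^w\langle f\rangle\big],\qquad \nu=\nu^1 .
\]
These averages depend on the $\varphi_k$ only through the covariance $C$. When $\pi=\PN$ we have $\E Z=1$, so $\nu$ is a probability under which the replicas are exchangeable.

A function of two configurations, evaluated at a pair $e=\{l,l'\}$ of distinct replicas, gets the subscript $e$ or $ll'$. We need the functions
\[
R=\frac1N\sum_{i=1}^Nx_ix_i',\qquad Q=R-q,\qquad D=\frac1N\sum_{i=1}^N(x_ix_i')^2 .
\]
Guerra's path is the family of kernels
\begin{equation}\label{eq:path}
\Gamma_t=\frac{t\lambda}{N}\sum_{i<j}x_ix_jx_i'x_j'+(1-t)\lambda q\sum_ix_ix_i'
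=\frac{t\lambda}{2}(NR^2-D)+(1-t)\lambda qNR,
\end{equation}
for $t\in[0,1]$. The associated objects are denoted by $M_t$, $Z_t$ and $\nu_t^w$. The variable $Z_1$ has the law of $L$ under $\P_0$, and $Z_0$ is a product of $N$ independent copies of $\ell_{\lambda q}(z)$. Moreover,
\begin{equation}\label{eq:velocity}
\Gamma_1-\Gamma_0=\frac\lambda2(NQ^2-D)-\frac{N\lambda q^2}{2}.
\end{equation}

Call $w$ \emph{admissible} if $w=1$, or if $q=0$ and $\operatorname{Re}w=1$. From now on, $K$ and the constants in $\bigo(\cdot)$ may depend on $P$, $\lambda$ and an admissible $w$, and may change from line to line. They never depend on $N$ or on the interpolation times. Both main theorems follow from the next one.

\begin{theorem}\label{thm:overlap}
Assume \textup{(H)} and let $w$ be admissible. Uniformly in $t\in[0,1]$,
\[
\lambda\,\nu_t^w\big(NQ_{12}^2-D_{12}\big)=\Delta(t)\,\E Z_t^w+\bigo(N^{-1/2}),
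\]
where
\[
\Delta(t)=-\frac{\mu_1}{1-t\mu_1}+\frac{2\mu_2}{1-t\mu_2}+\frac{\mu_3}{(1-t\mu_1)^2}-\lambda(a_0+q^2).
\]
\end{theorem}

The proof occupies Sections~\ref{sec:main-estimate} and~\ref{sec:cavity}. Note that $\frac14\int_0^1\Delta(t)\,\rmd t=\psi_{\RS}(\lambda)$.

\section{The interpolation method}

\subsection{The differentiation formula}

In Lemma~\ref{lem:diff} and Corollary~\ref{cor:diff}, the kernels $C_0,C_1$ and the measure $\pi$ are arbitrary. The subscript $s\in[0,1]$ refers to the kernel $C_s=(1-s)C_0+sC_1$, and $\dot C=C_1-C_0$.

\begin{lemma}\label{lem:diff}
For $w\in\mathbb C$ and a bounded function $f$ of $n\ge0$ replicas,
\begin{equation}\label{eq:diff}
\frac{\rmd}{\rmd s}\nu_s^w(f)=\nu_s^w\bigg(f\cdot\Big[\sum_{l<l'\le n}\dot C_{ll'}+(w-n)\sum_{l\le n}\dot C_{l,n+1}+\binom{w-n}{2}\dot C_{n+1,n+2}\Big]\bigg).
\end{equation}
\end{lemma}

\begin{proof}
Write $C_s=\sum_k\tau_k\varphi_k(\x)\varphi_k(\x')$, where each $\tau_k$ equals $s$ or $1-s$. We may take $M=\exp\sum_k(\xi_k\varphi_k-\tau_k\varphi_k^2/2)$ with independent $\xi_k\sim\normal(0,\tau_k)$. Then
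\[
\nu_s^w(f)=\int f\,\E[U]\,\rmd\pi^{\otimes n},\qquad U=M(\x^{(1)})\cdots M(\x^{(n)})\,Z^{w-n}.
\]
By the heat equation, $\partial_{\tau_k}\E U=\E\mathcal L_kU$, where $\mathcal L_k=\partial_{\tau_k}+\frac12\partial_{\xi_k}^2$. This operator annihilates each $M(\x)$, and hence also $Z$. So only products of two first derivatives remain in $\mathcal L_kU$:
\[
\mathcal L_kU=U\Big[\sum_{l<l'\le n}\varphi_k(\x^{(l)})\varphi_k(\x^{(l')})+(w-n)\sum_{l\le n}\varphi_k(\x^{(l)})\langle\varphi_k\rangle+\binom{w-n}{2}\langle\varphi_k\rangle^2\Big].
\]
Multiplying by $\rmd\tau_k/\rmd s$ and summing over $k$ gives \eqref{eq:diff} for $0<s<1$. The exchanges of derivatives and integrals are valid because $M^{\pm1}$ and $Z^{\pm1}$ grow at most exponentially in $\xi$. All the averages are continuous on $[0,1]$, so the formula extends to the endpoints.
\end{proof}

\begin{corollary}\label{cor:diff}
We have
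\begin{equation}\label{eq:moments}
\frac{\rmd}{\rmd s}\E Z_s^w=\frac{w(w-1)}2\,\nu_s^w(\dot C_{12}),\qquad
\frac{\rmd}{\rmd s}\E[Z_s\log Z_s]=\frac12\,\nu_s(\dot C_{12}).
\end{equation}
If $0<w<1$ and $C_1\ge C_0-\kappa$ pointwise for a constant $\kappa$, then
\begin{equation}\label{eq:kahane}
\E Z_1^w\le e^{w(1-w)\kappa/2}\,\E Z_0^w .
\end{equation}
\end{corollary}

\begin{proof}
The first identity is the case $n=0$ of \eqref{eq:diff}. For the second, integrate the first in $s$ and differentiate at $w=1$. Under the last hypothesis, the first identity gives $\frac{\rmd}{\rmd s}\log\E Z_s^w\le w(1-w)\kappa/2$.
\end{proof}

We now return to the path \eqref{eq:path}.

\begin{proof}[Proof of Theorem~\ref{thm:correction}]
By \eqref{eq:moments} and \eqref{eq:velocity},
\[
NF_N=\E[Z_1\log Z_1]=N\psi(\lambda q)-\frac{N\lambda q^2}{4}+\frac\lambda4\int_0^1\nu_t\big(NQ_{12}^2-D_{12}\big)\,\rmd t .
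\]
The first two terms add up to $N\phi_{\RS}(\lambda)$. Apply Theorem~\ref{thm:overlap} with $w=1$ to the third.
\end{proof}

\subsection{The main estimate: a Chernoff bound at fixed overlap}\label{sec:main-estimate}

For $r\ge0$ and $h\in\R$, consider the random variable
\[
\zeta(r,h)=\int e^{\sqrt r zx+hxx^*-rx^2/2}\,\rmd P(x),
\]
so that $\psi(r)=\E\log\zeta(r,r)$. For $m\in\R$ let $r_m=(1-t)\lambda q+t\lambda m$, and define the continuous function
\[
G(t,m)=\E\log\zeta(r_{|m|},r_m)-\psi(\lambda q)-\frac{t\lambda}{4}(m^2-q^2).
\]

\begin{proposition}\label{prop:chernoff}
Uniformly in $t\in[0,1]$, $|m|\le B^2$ and $\theta\in(0,1)$,
\[
\nu_t\big(|R_{12}-m|\le N^{-1/2}\big)^2\le K\exp\Big(N\big[\theta\,G(t,m)+K\theta^2\big]\Big).
\]
\end{proposition}

\begin{proof}
Let $V(\x^*)$ be the integral of $M_t\,\rmd\PN$ over the slab $\{\x:|R(\x,\x^*)-m|\le N^{-1/2}\}$. The probability to be bounded is
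\[
\mathsf p=\E\int M_t(\x^*)\,\frac{V(\x^*)}{Z_t}\,\rmd\PN(\x^*).
\]
The ratio $V/Z_t$ lies in $[0,1]$, so it is at most $(V/Z_t)^{\theta/2}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\mathsf p^2\le\E\big[Z_t^{1-\theta}\big]\cdot\int\E\big[M_t(\x^*)V(\x^*)^\theta\big]\,\rmd\PN(\x^*).
\end{equation}
We compare $\Gamma_t$ with its tangents. For every $p\in\R$,
\begin{equation}\label{eq:tangent}
\Gamma_t=r_pNR-\frac{t\lambda Np^2}{2}+\frac{t\lambda}{2}\big(N(R-p)^2-D\big),\qquad 0\le D\le B^4 .
\end{equation}
If $p\ge0$, then $r_pNR$ is a kernel, and \eqref{eq:kahane} applies with $\kappa=(t\lambda Np^2+\lambda B^4)/2$. Thus for $w\in\{\theta,1-\theta\}$ and every $\pi$,
\begin{equation}\label{eq:linearize}
\E\Big(\int M_t\,\rmd\pi\Big)^w\le Ke^{\theta t\lambda Np^2/4}\,\E\Big(\int\prod_{i=1}^Ne^{\sqrt{r_p}z_ix_i-r_px_i^2/2}\,\rmd\pi(\x)\Big)^w,
\end{equation}
where the $z_i$ are independent standard Gaussians and $K=e^{\lambda B^4/4}$.

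For the first factor in \eqref{eq:cs}, take $p=q$ and $\pi=\PN$. Since $r_q=\lambda q$ and $\E\ell_r(z)^{1-\theta}=\E\zeta(r,r)^{-\theta}$, we get
\[
\E Z_t^{1-\theta}\le Ke^{\theta t\lambda Nq^2/4}\big(\E\zeta(\lambda q,\lambda q)^{-\theta}\big)^N .
\]

In the second factor, the weight $M_t(\x^*)$ shifts each $g_k$ by $\varphi_k(\x^*)$. This multiplies $M_t(\x)$ by $e^{\Gamma_t(\x,\x^*)}$. On the slab, \eqref{eq:tangent} with $p=m$ gives $\Gamma_t(\x,\x^*)\le r_m\x^\top\x^*-t\lambda Nm^2/2+\lambda/2$. We use this bound and then drop the restriction to the slab:
\[
\E\big[M_t(\x^*)V(\x^*)^\theta\big]\le Ke^{-\theta t\lambda Nm^2/2}\,\E\Big(\int M_t(\x)\,e^{r_m\x^\top\x^*}\,\rmd\PN(\x)\Big)^\theta .
\]
Apply \eqref{eq:linearize} with $p=|m|$ and $\rmd\pi=e^{r_m\x^\top\x^*}\rmd\PN$, and integrate over $\x^*$. Everything factorizes over the coordinates, so the second factor in \eqref{eq:cs} is at most
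\[
Ke^{-\theta t\lambda Nm^2/4}\big(\E\zeta(r_{|m|},r_m)^\theta\big)^N .
\]
In both factors $|\log\zeta|\le K(1+|z|)$. The inequality $e^u\le1+u+u^2e^{|u|}$ therefore gives $\log\E\zeta^{\pm\theta}\le\pm\theta\E\log\zeta+K\theta^2$. Multiplying the two bounds proves the claim.
\end{proof}

\begin{lemma}\label{lem:gap}
Under \textup{(H)}, $G(t,m)<0$ whenever $0<t\le1$ and $m\ne q$.
\end{lemma}

\begin{proof}
Put $r=r_{|m|}$ and write $r_m=cr$ with $|c|\le1$. Let $\gamma_c$ be the law of $c\sqrt r x^*+z$. Since $z$ is symmetric, $D_{\KL}(\gamma_c,\gamma_0)=\psi(c^2r)\le\psi(r)$. Therefore
\[
\E\log\zeta(r,cr)=\int\log\frac{\rmd\gamma_1}{\rmd\gamma_0}\,\rmd\gamma_c
=D_{\KL}(\gamma_c,\gamma_0)-D_{\KL}(\gamma_c,\gamma_1)\le\psi(r)-D_{\KL}(\gamma_c,\gamma_1).
\]
By convexity, $\psi(r)\le(1-t)\psi(\lambda q)+t\psi(\lambda|m|)$. It follows that
\[
G(t,m)\le t\big[F(\lambda,|m|)-F(\lambda,q)\big]-D_{\KL}(\gamma_c,\gamma_1).
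\]
The bracket is negative unless $m=-q<0$. In that case it is zero, $r=\lambda q>0$, and $c=1-2t\in[-1,1)$. If $\gamma_c=\gamma_1$, then $cx^*$ and $x^*$ have the same characteristic function. So $P$ is symmetric (it equals $\delta_0$ if $|c|<1$). Assumption (H) excludes this, because $q>0$.
\end{proof}

\begin{corollary}\label{cor:local}
Under \textup{(H)}, for each $\epsilon>0$ there is $K_\epsilon>0$ such that $\nu_t(t|Q_{12}|\ge\epsilon)\le K_\epsilon e^{-N/K_\epsilon}$ for all $t\in[0,1]$ and all $N$.
\end{corollary}

\begin{proof}
On the compact set $\{(t,m)\in[0,1]\times[-B^2,B^2]:t|m-q|\ge\epsilon\}$ we have $G\le-\delta$ for some $\delta>0$. Fix $\theta$ so small that $-\theta\delta+K\theta^2<0$ in Proposition~\ref{prop:chernoff}. For each $t$, cover the corresponding values of $m$ by $\bigo(\sqrt N)$ intervals of radius $N^{-1/2}$ centered at such values, and add up the bounds.
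\end{proof}

\section{The cavity method}\label{sec:cavity}

\subsection{Preliminary bounds}

Fix $t$ and an admissible $w$. Put $y=x_Nx_N'$ and $Q^-=Q-y/N$. The terms of $\Gamma_t$ that involve the last coordinate add up to $\lambda qy+t\lambda yQ^-$. Hence
\[
\Gamma_{t,s}=\Gamma_t-(1-s)\,t\lambda\,yQ^-,\qquad s\in[0,1],
\]
is a segment of kernels, to which Lemma~\ref{lem:diff} applies with $\dot C=t\lambda yQ^-$. Denote its averages by $\nu^w_{t,s}$, so that $\nu^w_{t,1}=\nu^w_t$.

At $s=0$ the last coordinate decouples, and it contributes an independent factor $\ell=\ell_{\lambda q}(z)$ to $Z$. Since $w$ is admissible and $\ell_0\equiv1$, we have $\ell^w=\ell$. So if $f$ depends only on the first $N-1$ coordinates of the replicas, and $g$ only on the last, then
\begin{equation}\label{eq:factor}
\nu^w_{t,0}(fg)=\nu^w_{t,0}(f)\,\E\langle g\rangle_{\lambda q}.
\end{equation}
By Lemma~\ref{lem:scalar} and the definition of $a_0,a_1,a_2$, for any pairs $e,e'$,
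\begin{equation}\label{eq:site}
\E\langle y_e-q\rangle_{\lambda q}=0,\qquad \E\big\langle y_e(y_{e'}-q)\big\rangle_{\lambda q}=a_{|e\setminus e'|}.
\end{equation}

All errors will be measured by
\[
\rho_d=\nu_t\big((|Q_{12}|+N^{-1/2})^d\big),\qquad\text{which satisfies}\quad \rho_d/N\le\rho_{d+2}.
\]
Say that a function $f$ of a bounded number of replicas has \emph{degree} $d$ if $|f|$ is at most $K$ times a product of $d$ factors of the form $|Q_e|+N^{-1/2}$. For example, $y_eQ_e^-$ has degree one. Only degrees up to five will occur.

\begin{lemma}\label{lem:degree}
If $f$ has degree $d$, then $|\partial_s^i\nu^w_{t,s}(f)|\le Kt^i\rho_{d+i}$ for $i=0,1,2$ and $s\in[0,1]$.
\end{lemma}

\begin{proof}
By \eqref{eq:diff}, each derivative multiplies $f$ by $t$ times a linear combination of terms $y_eQ_e^-$. So it suffices to treat $i=0$. These terms are bounded, so $|\partial_s\nu_{t,s}(|f|)|\le K\nu_{t,s}(|f|)$. Using in turn $|Z^w|=Z$, Gr\"onwall's lemma and H\"older's inequality, we get
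\[
|\nu^w_{t,s}(f)|\le\nu_{t,s}(|f|)\le K\nu_t(|f|)\le K\rho_d.\qedhere
\]
\end{proof}

\subsection{The cavity equation}

Let $e_0=\{1,2\}$, $e_1=\{1,3\}$ and $e_2=\{3,4\}$. For $k\in\{1,3\}$, define vectors $\bm v$ and $\bm b$ by
\[
v_j=\nu_t^w\big(Q_{12}^kQ_{e_j}\big),\qquad
b_j=\nu_t^w\Big(\big[Q_{12}^k-(Q_{12}^-)^k\big](y_{e_j}-q)\Big),\qquad j=0,1,2.
\]

\begin{proposition}\label{prop:cavity}
We have $\bm v=\bm b+t\bm A\bm v+\bigo(t\rho_{k+2})$, where
\[
\bm A=\lambda\begin{bmatrix}
a_0&-2a_1&a_2\\
a_1&a_0-a_1-2a_2&-2a_1+3a_2\\
a_2&4a_1-6a_2&a_0-6a_1+6a_2
\end{bmatrix}.
\]
\end{proposition}

\begin{proof}
The $N$ coordinates are exchangeable, so we may replace $Q_{e_j}$ by $y_{e_j}-q$ in $v_j$. Thus $v_j=b_j+\nu^w_{t,1}(f)$, where $f=(Q_{12}^-)^k(y_{e_j}-q)$ is a function of $n=j+2$ replicas and has degree $k$. By \eqref{eq:factor} and \eqref{eq:site}, $\nu^w_{t,0}(f)=0$. Let $c_e$ be the coefficient of $\dot C_e$ in \eqref{eq:diff}. We apply Taylor's formula at $s=0$. The first derivative is given by \eqref{eq:diff}, \eqref{eq:factor} and \eqref{eq:site}, and the second is bounded by Lemma~\ref{lem:degree}:
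\[
v_j=b_j+t\lambda\sum_ec_e\,a_{|e\setminus e_j|}\,\nu^w_{t,0}\big((Q_{12}^-)^kQ_e^-\big)+\bigo(t^2\rho_{k+2}).
\]
In the last average, moving $s$ from $0$ to $1$ costs $\bigo(\rho_{k+2})$ by Lemma~\ref{lem:degree}. Replacing each $Q^-$ by $Q$ then costs $\bigo(\rho_k/N)=\bigo(\rho_{k+2})$. Since the replicas are exchangeable, we obtain
\[
v_j=b_j+t\lambda\sum_ec_e\,a_{|e\setminus e_j|}\,v_{|e\setminus e_0|}+\bigo(t\rho_{k+2}).
\]
For $w=1$, the three groups of terms in \eqref{eq:diff} have coefficients $1$, $1-n$ and $\binom n2$. The sum over $e$ is then
\begin{align*}
j=0:&\quad a_0v_0-2a_1v_1+a_2v_2,\\
j=1:&\quad (a_1v_0+a_0v_1+a_1v_1)-2(a_1v_1+a_2v_1+a_1v_2)+3a_2v_2,\\
j=2:&\quad (a_2v_0+4a_1v_1+a_0v_2)-3(2a_2v_1+2a_1v_2)+6a_2v_2 .
\end{align*}
These are the entries of $\bm A\bm v/\lambda$. If $w\ne1$, then $q=0$, so $P$ is centered by Lemma~\ref{lem:scalar} and $a_1=a_2=0$. Only $e=e_j$ contributes, and its coefficient is $1$ for every $w$. The result is therefore the same.
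\end{proof}

The matrix $\bm A$ is triangular in a fixed basis. Direct multiplication shows that
\[
\bm T\bm A=\begin{bmatrix}\mu_1&0&0\\0&\mu_2&0\\\mu_3&0&\mu_1\end{bmatrix}\bm T,
\qquad\text{where}\quad
\bm T=\begin{bmatrix}1&-2&1\\1&-3&2\\0&4&-3\end{bmatrix},\quad\det\bm T=-1 .
\]
As $\mu_2\le\mu_1<1$, the inverse of $\bm I-t\bm A$ exists and is bounded uniformly in $t\in[0,1]$. Hence
\begin{equation}\label{eq:solved}
\bm v=(\bm I-t\bm A)^{-1}\bm b+\bigo(t\rho_{k+2}).
\end{equation}
Let $\bm a=(a_0,a_1,a_2)^\top$. We have $\lambda\bm T\bm a=(\mu_1,\mu_2,\mu_3)^\top$ and $(-1,2,1)\bm T=(1,0,0)$. Solving the triangular system gives
\begin{equation}\label{eq:entry}
\lambda\big[(\bm I-t\bm A)^{-1}\bm a\big]_0=-\frac{\mu_1}{1-t\mu_1}+\frac{2\mu_2}{1-t\mu_2}+\frac{\mu_3}{(1-t\mu_1)^2}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:overlap}}

First take $k=3$ and $w=1$ in \eqref{eq:solved}. Then $v_0=\nu_t(Q_{12}^4)$ and $\bm b=\bigo(\rho_2/N)$. Since $\rho_4\le8v_0+8N^{-2}$ and $N^{-1}\le\rho_2\le\sqrt{\rho_4}$, there is a constant $K_0>0$ such that
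\[
\rho_4\le K_0\big(\sqrt{\rho_4}/N+t\rho_5\big).
\]
Let $\epsilon=1/(4K_0)$. Splitting according to whether $t|Q_{12}|<\epsilon$, and using Corollary~\ref{cor:local}, we find
\[
t\rho_5\le(\epsilon+N^{-1/2})\rho_4+K/N^2 .
\]
For $N\ge\epsilon^{-2}$, these two bounds give $\rho_4\le2K_0\sqrt{\rho_4}/N+K/N^2$, so $\rho_4\le K/N^2$. By Jensen's inequality, $\rho_1=\bigo(N^{-1/2})$ and $\rho_3=\bigo(N^{-3/2})$.

Now let $w$ be any admissible exponent, and let $g$ be a bounded function of the last coordinates of at most four replicas. By \eqref{eq:factor}, the function $g-\E\langle g\rangle_{\lambda q}$ has average zero at $s=0$. Lemma~\ref{lem:degree} with $d=0$ and $i=1$ then gives
\begin{equation}\label{eq:last}
\nu_t^w(g)=\E\langle g\rangle_{\lambda q}\,\E Z_t^w+\bigo(N^{-1/2}).
\end{equation}
Take $k=1$. By \eqref{eq:last} and \eqref{eq:site}, $Nb_j=\nu_t^w(y_{12}(y_{e_j}-q))=a_j\E Z_t^w+\bigo(N^{-1/2})$. So \eqref{eq:solved} yields
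\[
N\nu_t^w(Q_{12}^2)=\big[(\bm I-t\bm A)^{-1}\bm a\big]_0\,\E Z_t^w+\bigo(N^{-1/2}).
\]
By \eqref{eq:last} again, $\nu_t^w(D_{12})=\nu_t^w(y_{12}^2)=(a_0+q^2)\E Z_t^w+\bigo(N^{-1/2})$. Subtract, multiply by $\lambda$, and use \eqref{eq:entry}.\qed

\section{Proof of Theorem~\ref{thm:clt}}

\subsection{Fluctuations under $\P_\lambda$}

Here $q=0$, $a_0=1$ and $a_1=a_2=0$. Thus $\mu_1=\mu_2=\lambda$ and $\mu_3=0$. In particular $\lambda<1$ by Lemma~\ref{lem:scalar}, and $\frac14\int_0^1\Delta(t)\,\rmd t=\mu$. Fix $u\in\R$, and put $w=1+\mathrm iu$ and $\chi(t)=\E Z_t^w$. Since $\Gamma_0=0$, we have $\chi(0)=1$. By \eqref{eq:moments}, \eqref{eq:velocity} and Theorem~\ref{thm:overlap},
\[
\chi'(t)=\frac{w(w-1)}{4}\,\Delta(t)\,\chi(t)+\bigo(N^{-1/2}).
\]
The function $\Delta$ is bounded on $[0,1]$. Integrating this linear equation gives
\[
\E_{\P_\lambda}e^{\mathrm iu\log L}=\chi(1)=e^{(\mathrm iu-u^2)\mu}+\bigo(N^{-1/2}).
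\]
The main term is the characteristic function of $\normal(\mu,2\mu)$, which proves (i).

\subsection{Fluctuations under $\P_0$}

Let $h$ be continuous with compact support, and let $X\sim\normal(\mu,2\mu)$. By (i),
\[
\E_{\P_0}h(\log L)=\E_{\P_\lambda}\big[h(\log L)e^{-\log L}\big]\longrightarrow\E\big[h(X)e^{-X}\big]=\E h(X-2\mu).
\]
This proves (ii), since the limit is a probability law.

Finally, let $P$ be Rademacher. Since $\langle x\rangle_r$ is a conditional expectation of $x^*$, and $\tanh$ is odd and $1$-Lipschitz,
\[
2\psi'(r)=\E[x^*\langle x\rangle_r]=\E\tanh(r+\sqrt rz)\le r .
\]
Hence $\psi(r)\le r^2/4$, so $\phi_{\RS}(1)=0$ and $\lambda_c\ge1$. We saw above that $\lambda<\lambda_c$ implies $\lambda<1$. Therefore $\lambda_c=1$.\qed

\appendix
\section{Appendix: proof of Lemma~\ref{lem:scalar}}

Take $N=1$ and the kernel $rxx'$. Then $Z=\ell_r(z)$, $\nu(f)=\E\langle f\rangle_r$ and $\E[Z\log Z]=\psi(r)$. By \eqref{eq:moments} and \eqref{eq:diff}, $\psi$ is twice continuously differentiable on $[0,\infty)$, with
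\[
2\psi'(r)=\E\big[\langle x\rangle_r^2\big],\qquad 2\psi''(r)=\E\big[(\langle x^2\rangle_r-\langle x\rangle_r^2)^2\big].
\]
So $\psi$ is convex, non-decreasing and Lipschitz, and $F(\lambda,\cdot)$ attains its supremum. We also see that $\mu_1=2\lambda\psi''(\lambda q)$, while $\mu_1-\mu_2=\lambda(a_1-a_2)\ge0$. It remains to show that $q$ is unique, that $2\psi'(\lambda q)=q$, and that $2\lambda\psi''(\lambda q)<1$.

Suppose $\lambda<\lambda_c$. Choose $\lambda'>\lambda$ with $\phi_{\RS}(\lambda')=0$. Then $0\le\psi(r)\le r^2/(4\lambda')$ for all $r\ge0$. Hence $q=0$ is the only maximizer, $\psi'(0)=0$, and $2\lambda\psi''(0)\le\lambda/\lambda'<1$.

Suppose $\lambda>\lambda_c$. The function
\[
\Phi(u)=\phi_{\RS}\Big(\frac1{4u}\Big)=\sup_{r\ge0}\{\psi(r)-ur^2\}
\]
is positive and twice differentiable at $u_0=1/(4\lambda)$. Let $\bar r=\lambda q$ attain the supremum at $u_0$. Then $\bar r>0$, and stationarity gives $2\psi'(\bar r)=q$. Since $\Phi(u_0+h)\ge\Phi(u_0)-h\bar r^2$ for small $h$ of either sign, we have $\Phi'(u_0)=-\bar r^2$. So $\bar r$ is unique. By twice differentiability, there is $K>0$ such that for all small $|h|$ and all $r\ge0$,
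\[
\psi(r)-u_0r^2\le\Phi(u_0+h)+hr^2\le\Phi(u_0)+h(r^2-\bar r^2)+Kh^2 .
\]
For $r$ near $\bar r$, choose $h=(\bar r^2-r^2)/(2K)$. This gives
\[
\psi(r)-u_0r^2\le\Phi(u_0)-\frac{(r^2-\bar r^2)^2}{4K},
\]
with equality at $r=\bar r$. Comparing second derivatives at $\bar r$, we get $\psi''(\bar r)-2u_0\le-2\bar r^2/K<0$. That is, $2\lambda\psi''(\lambda q)<1$.\qed

\end{document}
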